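\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cl}{{\cal L}}
\newcommand{\h}{{\cal H}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cu}{{\cal U}}
\newcommand{\cv}{{\cal V}}
\newcommand{\cb}{{\cal B}_n}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\centerline{\bf EXACT MINIMAX ESTIMATION OF DENSITY LEVEL SETS}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\head{Abstract.} We determine the local asymptotic minimax risk, with its exact constant, for the estimation of a regular level set $\{f\geq t\}$ of a density on $\R^k$, $k\geq 2$. The loss is either the volume of the symmetric difference or the excess mass deficit, and $f$ ranges over a Sobolev or a H\"older ball. The constant is the product of an explicit surface functional and a universal number. Over Sobolev balls, we compute this number for the excess mass and enclose it within $3.4\%$ for the volume. For each loss, one plug-in estimator attains the constant over all these balls, without knowledge of their type, smoothness or radius. The same results hold, with the same constant, for the level set of given probability.

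\head{Key-words:} Density level sets, Exact minimax constant, Sharp adaptation, Pinsker's theorem, Highest density regions.

\head{2020 Mathematics Subject Classification:} 62G05, 62G20, 62C20, 62H30.

\head{1. Introduction.} Let $X_1,\dots,X_n$ be independent with density $f$ on $\R^k$. The level set $\cl(t)=\{f\geq t\}$ is the basic object of density based clustering (Hartigan [1]), of anomaly detection and of prediction by regions of minimal volume. The error of an estimate $A$ of $\cl(t)$ is usually measured by
$$D_r(A,t)=\int_{A\Delta\cl(t)}|f-t|^{r-1}d\lambda,\qquad r=1\mbox{ or }2,$$
where $\lambda$ is the Lebesgue measure. Thus $D_1$ is the volume of the symmetric difference, and $D_2$ is the deficit of $A$ in excess mass.

\bigskip
Two kinds of results are available. The first kind gives optimal rates of convergence, up to unspecified constants. We refer to Polonik [2] and Tsybakov [3] for excess mass estimators, to Rigollet and Vert [4] for plug-in estimators, to Singh, Scott and Nowak [5] for adaptation in Hausdorff distance, and to Ohn [6] for conditional highest density sets. The second kind gives exact constants, but for one particular estimator. Cadre [7] showed that an undersmoothed kernel estimate $f_n$, with kernel $K$ and bandwidth $h$, satisfies
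$$\sqrt{nh^k}\,D_1(\{f_n\geq t\},t)\to\sqrt{\frac{2t}{\pi}\int K^2d\lambda}\ \int_{\partial\cl(t)}\frac{d\h}{\|\nabla f\|}$$
in probability, $\h$ being the surface measure. Mason and Polonik [8] proved a central limit theorem. Samworth and Wand [9], Doss and Weng [10] and Qiao [11] took the bias into account and optimized the bandwidth.

\bigskip
These results do not say what the smallest constant is among {\it all} estimators, or whether a plug-in estimator can reach it. For the estimation of a whole function, such questions are answered by the theorems of Pinsker [12], Efromovich and Pinsker [13] and Korostelev and Nussbaum [14]. To our knowledge, no counterpart is known for level sets. The difficulty is that only the values of $f$ on an unknown curved hypersurface matter, while the information about them comes from a neighborhood of it. In addition, $D_1$ is not a quadratic loss.

\bigskip
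Theorem 2.1 answers both questions. For instance, near a density $f_0$ in a H\"older ball of order $\beta>1$ and radius $Q$, the minimax value of $ED_1$ is asymptotically
$$\kappa_1\,Q^{k/(2\beta+k)}\Big(\frac tn\Big)^{\beta/(2\beta+k)}\int_{\{f_0=t\}}\frac{d\h}{\|\nabla f_0\|},$$
where $\kappa_1$ depends only on $\beta$ and $k$. The surface integral found in [7] therefore measures the difficulty of the problem itself. Over Sobolev balls, it is replaced by an $L^q$ norm of $1/\|\nabla f_0\|$ with $q>1$, and Theorem 2.2 gives the analogue of Pinsker's constant. In all cases the bound is attained by a plug-in estimator which uses no information on $f$. Corollary 2.1 shows that nothing is lost when the probability of the set is prescribed instead of its level.

\bigskip
The proof looks at $f$, at the scale of the bandwidth, from a random point of $\partial\cl(t)$. In the limit one sees a random field which is stationary along a hyperplane, and the minimax problem becomes a filtering problem for this field. Several ideas are borrowed. The reduction of minimax problems to Bayes and empirical Bayes problems is classical in sequence models (Pinsker [12], Donoho and Johnstone [15], Zhang [16]). Blow-ups from a random point are used in the calculus of variations (Alberti and M\"uller [17]). Our selection rule exploits the fact that an $L^1$ norm can be estimated slightly faster than the function itself (Lepski, Nemirovski and Spokoiny [18], Han, Jiao and Mukherjee [19]), and it uses Lepski's method in the form given by Goldenshluger and Nemirovski [20].

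\bigskip
Section 2 contains the statements and the construction of the estimator. Theorem 2.1, Theorem 2.2 and Corollary 2.1 are proved in Sections 3, 4 and 5. The appendix expresses the loss as a surface integral (Proposition A).

\head{2. The main results.}

\head{2.1. Estimation of $t$-level sets.} Throughout, $k\geq 2$, $d=k-1$, $r\in\{1,2\}$, and $\h$ is the $d$-dimensional Hausdorff measure. We write $\widehat u(\omega)=\int e^{-i\omega\cdot x}u(x)dx$, $\tau_yu=u(\cdot+y)$ and
$$|u|_s^2=\frac1{(2\pi)^k}\int\|\omega\|^{2s}|\widehat u(\omega)|^2d\omega,\qquad [u]_\beta=\sup_{y\neq0}\frac{\|(\tau_y-1)^Nu\|_\infty}{\|y\|^\beta},$$
where $N=\lfloor\beta\rfloor+1$. The latter is the H\"older--Zygmund seminorm, which is equivalent to the usual H\"older seminorm when $\beta$ is not an integer. Given $Q>0$, let $\Sigma$ be one of the following sets of continuous densities on $\R^k$.
\begin{itemize}
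\item {\it Sobolev case:} $\Sigma=\{f:|f|_s\leq Q\}$, with $s>1+k/2$. We put $\beta=s-1/2$.
\item {\it H\"older case:} $\Sigma=\{f:[f]_\beta\leq Q\}$, with $\beta>1$.
\end{itemize}
The conditions on $s$ and $\beta$ are those which make $f$ continuously differentiable. In both cases we set
$$\theta=\frac{k}{2\beta+k},\qquad\psi_n=n^{-\beta/(2\beta+k)}=n^{-(1-\theta)/2}.$$
We fix $f_0\in\Sigma$ and $t>0$, put $\Sigma_\delta=\{f\in\Sigma:\|f-f_0\|_\infty\leq\delta\}$, and assume:
\begin{itemize}
\item[{\bf H1.}] In the Sobolev case, $|f_0|_s<Q$. In the H\"older case, $[f_0]_\beta<Q$ and $\|(\tau_y-1)^Nf_0\|_\infty=o(\|y\|^\beta)$ as $y\to0$.
\item[{\bf H2.}] The set $S_0=\{f_0=t\}$ is not empty, and $\nabla f_0\neq0$ on $S_0$.
\end{itemize}

The universal constant comes from a filtering problem on $\R^k=\R^d\times\R$. For a random continuous function $u$, let $Y=u+\dot W$, where $\dot W$ is an independent standard Gaussian white noise on $\R^k$. The Bayes error at $x$ is
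$$\rho_r(u,x)=\inf_T\big(E|T(Y)-u(x)|^r\big)^{1/r},\qquad\rho_r(u)=\rho_r(u,0).$$
Let $\cu$ be the class of those $u$ whose law is invariant under the translations of $\R^d\times\{0\}$ and which satisfy the following condition, where we also define their {\it energy} $\ce(u)$.
\begin{itemize}
\item {\it Sobolev case:} $E\int u(0,z)^2dz<\infty$. The function $(y,z)\mapsto E\int u(0,z')u(y,z'+z)dz'$ is then continuous and positive definite, hence of the form $\int e^{i\omega\cdot(y,z)}d\nu_u(\omega)$. We put $\ce(u)=\int\|\omega\|^{2s}d\nu_u$.
\item {\it H\"older case:} $u$ is $C^\infty$, and $u$ and each of its derivatives are bounded by nonrandom constants. We put $\ce(u)={\rm ess\,sup}\,[u]_\beta^2$.
\end{itemize}
Define
$$\kappa_r=\sup\{\rho_r(u):u\in\cu,\ \ce(u)<1\}.$$
The change $u\mapsto a^{k/2}u(a\,\cdot)$ preserves white noise. It multiplies $\rho_r$ by $a^{k/2}$ and $\ce$ by $a^{2\beta+k}$. Hence, for $e>0$ and $u\in\cu$,
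$$\sup\{\rho_r(u):\ce(u)<e\}=\kappa_re^{\theta/2},\qquad\rho_r(u)\leq\kappa_r\,\ce(u)^{\theta/2}.\eqno(2.1)$$
Finally, let $C_r=r^{-1}\kappa_r^r\,t^{r(1-\theta)/2}\,\Upsilon_r$, where, with $1/q=1-r\theta/2$,
$$\Upsilon_r=\begin{cases}\displaystyle\big(Q^2-|f_0|_s^2\big)^{r\theta/2}\Big(\int_{S_0}\frac{d\h}{\|\nabla f_0\|^q}\Big)^{1/q}&\mbox{in the Sobolev case,}\\[3mm]
\displaystyle Q^{r\theta}\int_{S_0}\frac{d\h}{\|\nabla f_0\|}&\mbox{in the H\"older case.}\end{cases}$$

\head{Theorem 2.1.} {\it Assume {\bf H1} and {\bf H2}. For every $\delta>0$,
$$\liminf_n\ \inf_{A_n}\ \sup_{f\in\Sigma_\delta}\psi_n^{-r}E_fD_r(A_n,t)\geq C_r,\eqno(2.2)$$
where the infimum is over all set estimators, randomized or not. The plug-in estimator $\cl_n^*(t)$ of Section 2.3, which depends neither on $\Sigma$ nor on $f_0$, satisfies}
$$\lim_{\delta\to0}\ \limsup_n\ \sup_{f\in\Sigma_\delta}\psi_n^{-r}E_fD_r(\cl_n^*(t),t)=C_r.\eqno(2.3)$$

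We now evaluate $\kappa_r$ in the Sobolev case. Write $\omega=(\xi,\zeta)\in\R^d\times\R$ and
$$B_s=\frac1{2\pi}\int_\R\frac{d\zeta}{(1+\zeta^2)^s}=\frac{\Gamma(s-1/2)}{2\sqrt\pi\,\Gamma(s)}.$$
Put $\alpha(\xi)=0$ if $\|\xi\|\geq1$. If $\|\xi\|<1$, let $\alpha(\xi)$ be the solution $\alpha>0$ of
$$\frac1{2\pi}\int_\R\frac{\|\omega\|^{2s}}{(\alpha+\|\omega\|^{2s})^2}\,d\zeta=B_s.\eqno(2.4)$$
As a function of $\alpha$, the left side decreases from $B_s\|\xi\|^{1-2s}$ to $0$. Hence $\alpha(\xi)$ is well defined and continuous in $\xi$. Let $e_*=(2\pi)^{-d}\int\alpha(\xi)d\xi$, and let $\cal N$ be a standard normal variable.

\head{Theorem 2.2.} {\it In all cases $0<\kappa_r<\infty$. In the Sobolev case,}
$$\kappa_2^2=\frac{B_s}{\theta}\,e_*^{1-\theta},\qquad\sqrt{\frac2\pi}\ \kappa_2\leq\kappa_1\leq\kappa_2\,E\big|\sqrt\theta+\sqrt{1-\theta}\,{\cal N}\big|.$$

\head{Remarks 2.1.} $\bullet$ The ratio of the two bounds on $\kappa_1$ increases with $\theta$, and $\theta<1/2$ in the Sobolev case. The ratio is therefore less than $1.034$. It is about $1.009$ for $k=2$, $s=3$. We have no closed form for $\kappa_1$, nor for the H\"older constants.

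\noindent$\bullet$ The filter which solves the quadratic Sobolev problem has Fourier transform $\alpha(\xi)/(\alpha(\xi)+\|\omega\|^{2s})$. Unlike the kernels of [7], it is not radial: it cuts off high frequencies along the boundary, and only damps them across the boundary.

\noindent$\bullet$ A density with bounded and uniformly continuous second derivatives satisfies {\bf H1} in the H\"older case, with $\beta=2$ and $Q$ large enough. No condition is put on the shape of $\cl(t)$ or on the number of its components.

\head{2.2. Estimation of level sets with fixed probability.} Write $\lambda_f(A)=\int_Af\,d\lambda$ and ${\cal P}_f(t')=\lambda_f(\{f\geq t'\})$, and let $p={\cal P}_{f_0}(t)$. If $\delta$ is small and $f\in\Sigma_\delta$, there is a unique $t_f$ with ${\cal P}_f(t_f)=p$ (see Section 5). The target is now $\cl(t_f)$, and only $p$ is known.

\head{Corollary 2.1.} {\it Assume {\bf H1} and {\bf H2}. For small $\delta>0$, (2.2) holds with $D_r(A_n,t_f)$ in place of $D_r(A_n,t)$. With the data-driven level $t_n^{(p)}$ of Section 2.3,}
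$$\lim_{\delta\to0}\ \limsup_n\ \sup_{f\in\Sigma_\delta}\psi_n^{-r}E_fD_r\big(\cl_n^*(t_n^{(p)}),t_f\big)=C_r.$$

\head{2.3. The estimator.} The construction is designed for the asymptotic theory, and we make no claim about its behavior in small samples.

For a function $\Gamma$ on $\R^k$, write $\Gamma_b=b^{-k}\Gamma(\cdot/b)$. For a $C^1$ function $G$, let $\mu_G$ be the measure $\|\nabla G\|^{-1}d\h$ on $\{G=0\}$. Fix a radial kernel $K$ such that $\widehat K$ is $C^\infty$, $0\leq\widehat K\leq1$, $\widehat K(\omega)=1$ for $\|\omega\|\leq1$ and $\widehat K(\omega)=0$ for $\|\omega\|\geq2$. Let
$$\ell=\lceil\log\log n\rceil,\quad m=\lfloor n/\ell^2\rfloor,\quad\sigma_b=(mb^k)^{-1/2},\quad\Omega_b=(\log n)^{1/3}/\sigma_b.$$
Let $\cb$ be the set of integer powers of $2$ between $((\log n)^{12}/n)^{1/(k+2)}$ and $1/\log n$. The {\it combination} of real numbers $(T_b)_{b\in\cb}$ is the midpoint of the last nonempty set, as $b$ increases, among
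$$\bigcap_{b'\in\cb,\,b'\leq b}\big[T_{b'}-\ell/\Omega_{b'},\,T_{b'}+\ell/\Omega_{b'}\big].$$
Split the sample into three parts, of sizes $n-(2\ell+3)m\sim n$, $2\ell m$ and $3m$.

\medskip
\noindent{\it Candidates.} Let $f_b$ be the kernel estimate with kernel $K$ and bandwidth $b$, computed from the first part. Fix an enumeration $(y_j)$ of $\mathbb Q^k$. Fix also a countable list of functions $\Psi$, each in $C_c^\infty(\R^k\times\R^J)$ for some $J$, which contains a uniformly dense subset of each of these spaces. Given $h>0$, an integer $M\geq1$ and $\Psi$, put $\eta=(nh^k)^{-1/2}$ and
$$f^\pm=\frac1M\sum_{i=M+1}^{2M}f_{2^{\mp i}h},\qquad\varphi(x)=f^+(x)+\eta\,\Psi\Big(x,\Big(\frac{(f^+-f^-)(x+hy_j)}{\eta}\Big)_{j\leq J}\Big).$$
Thus $\varphi$ is an undersmoothed kernel estimate with a local nonlinear correction. We call $\varphi$ a {\it candidate} if $M\leq\ell$, $4^{\pm M}h\in\cb$, $\Psi$ is among the first $\ell$ functions of the list, and the sup norms of $\Psi$ and its first partial derivatives add up to at most $\ell$.

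\medskip
\noindent{\it Selection.} From the second part, take $\ell$ disjoint blocks whose sizes are independent Poisson variables with mean $m$. For each block, each candidate $\varphi$ and each $b\in\cb$, let
$$\Pi(z)=\int e^{-zt}\prod_{X_i\in{\rm block}}\Big(1+\frac zmK_b(x-X_i)\Big)d\mu_{\varphi-t}(x),\qquad z\in\mathbb C,$$
and compute
$$\frac2\pi\int_{1/n}^{\Omega_b}\frac{\Pi(0)-{\rm Re}\,\Pi(iw)}{w^2}\,dw\ \mbox{ if }r=1,\qquad\max(\Pi''(0),0)^{1/2}\ \mbox{ if }r=2.\eqno(2.5)$$
Let $T_b(\varphi)$ be a median of (2.5) over the blocks, and $T(\varphi)$ the combination of the $T_b(\varphi)$. If $\varphi^*$ is the first candidate which minimizes $T(\varphi)$, we put
$$\cl_n^*(t)=\{\varphi^*\geq t\}.$$
We return the empty set instead if some step is not defined, or if this set has volume larger than $n$. The loss is then always $O(n)$.

\medskip
\noindent{\it The level.} Split the third part into three samples of size $m$. For $b\in\cb$, let $\tilde f_b$ and $\check f_b$ be the kernel estimates computed from the first and the last of them. Let $\tilde t_b$ be the $\lceil mp\rceil$-th largest value of $\tilde f_b$ on the middle one. Let $\bar\mu_b$ be the probability measure proportional to $\mu_{\tilde f_b-\tilde t_b}$. Then $t_n^{(p)}$ is the combination of the numbers $\int\check f_b\,d\bar\mu_b$, an undefined number being replaced by $0$.

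\head{3. Proof of Theorem 2.1.}

\head{3.1. Auxiliary results and proof of Theorem 2.1.} From now on {\bf H1} and {\bf H2} hold, and $c,C$ are positive constants which may change at each occurrence. We use the finiteness of $\kappa_r$, which is proved in Section 4 from Lemmas 3.1 and 3.3 alone. We write w.o.p.\ (with overwhelming probability) for ``with probability $1-O(n^{-a})$ for every $a$''. An {\it admissible sequence} consists of densities $f=f^{(n)}\in\Sigma$ with $\|f-f_0\|_\infty\to0$ and of numbers $t_n\to t$, where $n$ runs through an infinite set of integers.

\head{Proposition 3.1.} {\it The lower bound (2.2) holds.}

\head{Proposition 3.2.} {\it For every admissible sequence and $\eps>0$, there are a subsequence and nonrandom $h=h(n)$, $M$, $\Psi$ such that $\varphi$ is a candidate for large $n$ and}
$$\limsup_n\psi_n^{-r}E\int|\varphi-f|^rd\mu_{f-t_n}\leq rC_r+\eps.$$

\head{Proposition 3.3.} {\it For every admissible sequence and all numbers $t_n'=t_n+o(\psi_n)$, we have w.o.p.
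$$\big(rD_r(\cl_n^*(t_n'),t_n)\big)^{1/r}\leq(1+o(1))\min_\varphi\|\varphi-f\|_{L^r(\mu_{f-t_n})}+o(\psi_n),$$
where the minimum is over the candidates and the remainders are nonrandom.}

\head{Proof of Theorem 2.1.} Since the loss is $O(n)$, Propositions 3.2 and 3.3 show that every admissible sequence has a subsequence along which the normalized risk is eventually at most $C_r+2\eps$. Hence, for every admissible sequence and $t_n'=t_n+o(\psi_n)$,
$$\limsup_n\psi_n^{-r}E_fD_r(\cl_n^*(t_n'),t_n)\leq C_r.\eqno(3.1)$$
If the left side of (2.3) exceeded $C_r$, we could build an admissible sequence with $t_n'=t_n=t$ which violates (3.1). Proposition 3.1 gives the rest $\bullet$

\bigskip
Two lemmas are used throughout. Let ${\cal S}_0$ be the set of functions whose Fourier transform is in $C_c^\infty(\R^k\setminus\{0\})$. Call a measure $\mu$ {\it surface-like} if its mass is at most $C$ and $\mu(B(x,a))\leq Ca^d$ for every ball $B(x,a)$. For such $\mu$ and for bounded, rapidly decreasing $\Gamma$, a sum over dyadic annuli gives
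$$\big\||\Gamma_b|*\mu\big\|_\infty\leq C/b.\eqno(3.2)$$

\head{Lemma 3.1.} {\it There is $\gamma\in(0,1)$ such that $\Sigma$ is bounded in $C^{1,\gamma}(\R^k)$ and, for $\Gamma\in{\cal S}_0$, uniformly in $f\in\Sigma$, $b\leq1$ and surface-like $\mu$,
$$\|\Gamma_b*f\|_{L^2(\mu)}+\|K_b*f-f\|_{L^2(\mu)}\leq Cb^\beta,\qquad\|K_b*f-f\|_{C^1}\leq Cb^\gamma.$$
In the H\"older case, for all bounded continuous $u$ and all $b>0$,}
$$\|\Gamma_b*u\|_\infty+\|K_b*u-u\|_\infty+b^N\|\nabla^NK_b*u\|_\infty\leq Cb^\beta[u]_\beta.\eqno(3.3)$$

\head{Proof.} In the Sobolev case, let $\Lambda^s$ be the Fourier multiplier $\|\omega\|^s$. Then $\Gamma_b*f=b^s\Gamma'_b*\Lambda^sf$ with $\Gamma'\in{\cal S}_0$. The Cauchy--Schwarz inequality and (3.2) give $\|\Gamma_b*f\|_\infty\leq Cb^{s-k/2}$ and
$$\|\Gamma_b*f\|_{L^2(\mu)}^2\leq Cb^{2s}\int|\Gamma'_b|*(\Lambda^sf)^2\,d\mu\leq Cb^{2s-1}.$$
In the H\"older case, a partition of unity on the support of $\widehat\Gamma$ writes $\Gamma$ as a finite sum of terms $(\tau_y-1)^N\Gamma'$ with $\Gamma'\in{\cal S}_0$. Hence $\|\Gamma_b*u\|_\infty\leq Cb^\beta[u]_\beta$, for $u$ bounded or integrable.

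Now take $\Gamma=K-K_2\in{\cal S}_0$. We have $u-K_b*u=\sum_{i\geq1}\Gamma_{2^{-i}b}*u$ and $\nabla^NK_b*u=\sum_{i\geq0}\nabla^N\Gamma_{2^ib}*u$. Also, each derivative of $K*f$ is bounded uniformly over all densities $f$. The assertions follow by applying the above bounds to $\Gamma$ and its derivatives, and summing geometric series $\bullet$

\bigskip
In particular, the elements of $\Sigma$ vanish at infinity, and $f\to f_0$ in $C^1$ along admissible sequences, by interpolation.

\head{Lemma 3.2.} {\it Let $f_b$ be computed from at least $m$ observations. Uniformly in $f\in\Sigma$, w.o.p., for all $b\in\cb$,}
$$\|f_b-K_b*f\|_\infty+b\|\nabla(f_b-K_b*f)\|_\infty\leq(\log n)^2\sigma_b\leq b(\log n)^{-3}.$$

\head{Proof.} Let $Z=f_b-K_b*f$ and $j=\lceil\log n\rceil$. For independent centered variables, Rosenthal's inequality [21] states that
$$E\Big|\sum\xi_i\Big|^j\leq(Cj)^j\Big[\Big(\sum E\xi_i^2\Big)^{j/2}+\sum E|\xi_i|^j\Big].$$
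Since $f$ is bounded and $mb^k\geq1$, it gives $E|Z(x)|^j\leq(Cj\sigma_b)^j(|K_b|*f)(x)$, so that $E\|Z\|_j^j\leq(Cj\sigma_b)^j$. As $Z=K_{b/2}*Z$, H\"older's inequality gives $\|Z\|_\infty+b\|\nabla Z\|_\infty\leq Cb^{-k/j}\|Z\|_j\leq C\|Z\|_j$. By Markov's inequality, the first bound fails with probability at most $(C/\log n)^j$. The second bound follows from the definition of $\cb$ $\bullet$

\head{3.2. Proof of Proposition 3.1.} We first turn a stationary field into a prior supported by a box.

\head{Lemma 3.3.} {\it Let $u\in\cu$, $e>\ce(u)$ and $\eps>0$. There are a cube $I=(-R/2,R/2)^d$, a box ${\cal C}=I\times(-A,A)$ and a random function $U$ with the following properties. Its law is symmetric, it takes finitely many values, all in $C_c^\infty({\cal C})$ and with integral zero, and
$$R^{-d}\int_I\rho_r(U,(y,0))^rdy\geq\rho_r(u)^r-\eps.$$
In the Sobolev case, $E|U|_s^2\leq eR^d$. In the H\"older case, $[v]_\beta^2\leq e$ whenever $v$ is a finite sum of values of $U$, transported by rigid motions which send $\cal C$ to disjoint boxes.}

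\head{Proof.} Take a smooth function $0\leq\chi\leq1$ on $\R^k$, equal to $1$ on all but a small fraction of $(-1/2,1/2)^d\times\{0\}$. In the Sobolev case, we let $\chi$ depend on $y\in\R^d$ only, with compact support in $(-1/2,1/2)^d$. In the H\"older case, we let $\chi$ have compact support in $(-1/2,1/2)^k$. Put $\chi^R=\chi(\cdot/R)$ and $U_0=\chi^Ru$. If $\dot W'$ is a further independent white noise, $\chi^RY+(1-(\chi^R)^2)^{1/2}\dot W'$ is an observation of $U_0$ in white noise. Randomization does not reduce a Bayes risk, so $\rho_r(U_0,(y,0))\geq\rho_r(u)$ wherever $\chi^R(y,0)=1$.

In the Sobolev case, the measure $(2\pi)^{-k}E|\widehat U_0|^2d\omega$ is the convolution, in the variable $\xi$, of $\nu_u$ with $(2\pi)^{-d}|\widehat{\chi^R}|^2d\xi$, because both have the same Fourier transform. Hence, as $R\to\infty$,
$$\frac{E|U_0|_s^2}{R^d}=\iint\|\omega+(\xi/R,0)\|^{2s}\,\frac{|\widehat\chi(\xi)|^2}{(2\pi)^d}\,d\xi\,d\nu_u(\omega)\to\|\chi\|_{L^2(\R^d)}^2\,\ce(u)<e.$$
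In the H\"older case, let $C_0$ bound $|u|$ and choose $D$ with $2^N(C_0+1)\leq\sqrt eD^\beta$. On the ball $B(x,ND)$, the derivatives of order $N$ of $U_0-\chi^R(x)u$ are $O(1/R)$. Therefore
$$\|(\tau_y-1)^NU_0\|_\infty\leq\big(\ce(u)^{1/2}+C/R\big)\|y\|^\beta\quad\mbox{for }\|y\|\leq D.\eqno(3.4)$$

Fix a large $R$. We approximate $U_0$ by random functions $U_i$ taking finitely many values in $C_c^\infty(I\times\R)$. In the Sobolev case we do this in $L^2(P;H^s)$, by density of simple functions. In the H\"older case we do it uniformly in $C^N$ and without enlarging the support, since the values of $U_0$ form a precompact subset of $C^N$. The integral of each value can be set to zero by subtracting a multiple of $\chi_0(y)a^{-1}\chi_1(z/a)$, where $\chi_0$ and $\chi_1$ are fixed bumps with integral one. Indeed, this function tends to $0$ in $L^2$, $H^s$ and $C^N$ as $a\to\infty$. In both cases we obtain $E\|U_i-U_0\|_2^2+E\|U_i-U_0\|_\infty^2\to0$.

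Let $\pi_a$ be the truncation to $[-a,a]$. Given the signals, the laws of $U_i+\dot W$ and $U_0+\dot W$ are within $\|U_i-U_0\|_2$ in total variation. Applying to $U_0+\dot W$ the truncated Bayes rule for $U_i(x)$, we get
$$\rho_r(U_0,x)\leq\rho_r(U_i,x)+\|U_i(x)-U_0(x)\|_{L^r(P)}+\|U_0(x)-\pi_aU_0(x)\|_{L^r(P)}+2a\big(E\|U_i-U_0\|_2\big)^{1/r}.$$
Thus $\liminf_i\rho_r(U_i,x)\geq\rho_r(U_0,x)$. By Fatou's lemma, the required lower bound holds for $U_i$ with $i$ large. Let $U$ be this $U_i$ times an independent random sign. This cannot decrease the Bayes error, since revealing the sign restores the former problem.

The Sobolev bound is now clear. In the H\"older case, for large $R$ and $A$ the supports are at distance more than $ND$ from $\partial{\cal C}$. A difference $(\tau_y-1)^Nv(x)$ with $\|y\|\leq D$ then involves at most one summand, and (3.4) applies up to an arbitrarily small error. For $\|y\|>D$, we use $\|v\|_\infty\leq C_0+1$ and the choice of $D$ $\bullet$

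\head{Proof of Proposition 3.1.} {\it Step 1: the prior.} Let $\eps>0$ be small. Lemma 3.3 with $e=1$ gives $U$ such that $R^{-d}\int_I\rho_r(U,(y,0))^rdy\geq\kappa_r^r-\eps$. Define a function $e(\cdot)$ on $S_0$ by $e(x)=(1-\eps)Q^2$ in the H\"older case, and by
$$e(x)=(1-\eps)(Q^2-|f_0|_s^2)\,\|\nabla f_0(x)\|^{-q}\Big/\int_{S_0}\|\nabla f_0\|^{-q}d\h$$
in the Sobolev case. In both cases,
$$\int_{S_0}e(x)^{r\theta/2}\|\nabla f_0(x)\|^{-1}d\h(x)=(1-\eps)^{r\theta/2}\Upsilon_r.\eqno(3.5)$$

Let $h=n^{-1/(2\beta+k)}$. There are $O(h^{-d})$ disjoint boxes $x_j+h_jO_j{\cal C}$, with $x_j\in S_0$ and $O_j$ rotations, such that $\sum_j(Rh_j)^d\delta_{x_j}$ converges weakly to $\h$ on $S_0$ and, uniformly in $j$,
$$h_j\sim h\,\big(t/e(x_j)\big)^{1/(2\beta+k)},\qquad O_j(0,1)-\frac{\nabla f_0(x_j)}{\|\nabla f_0(x_j)\|}\to0.$$
To see this, fix $\iota>0$. Up to an area $\iota$, the compact $C^1$ hypersurface $S_0$ is a finite union of disjoint compact pieces of diameter at most $\iota$, each being in suitable coordinates a graph with slope at most $\iota$ over a cube. Use one value of $h_j$ and $O_j$ per piece, pack the cube with subcubes of side $Rh_j$, and take $x_j$ above their centers. Then let $\iota\to0$ slowly with $n$. In the H\"older case we take all $h_j$ equal.

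With independent copies $U_j$ of $U$, let $f=f_0+v$, where
$$v=\sum_jv_j,\qquad v_j(x)=\eta_jU_j\big(O_j^{-1}(x-x_j)/h_j\big),\qquad\eta_j=\sqrt{t/(nh_j^k)}.$$
Note that
$$\eta_j\sim e(x_j)^{1/2}h_j^\beta\sim t^{(1-\theta)/2}e(x_j)^{\theta/2}\psi_n.\eqno(3.6)$$
Since $\beta>1$, we have $\|v\|_{C^1}\to0$. For large $n$, $f$ is a density.

\medskip
\noindent{\it Step 2: $P(f\in\Sigma_\delta)\to1$.} In the H\"older case, $[v]_\beta^2\leq(1-\eps)Q^2+o(1)$ by Lemma 3.3 and (3.6). In the quotient defining $[f]_\beta$, the contribution of $f_0$ is $o(1)$ for $\|y\|\leq\sqrt h$, by {\bf H1}. That of $v$ is $o(1)$ for $\|y\|>\sqrt h$, because $\|v\|_\infty=O(h^\beta)$. So $[f]_\beta\leq Q$ for large $n$.

In the Sobolev case, $|v_j|_s^2\sim e(x_j)h_j^d|U_j|_s^2$. By the law of large numbers, $\sum_j|v_j|_s^2\leq(1-\eps)(Q^2-|f_0|_s^2)+o_P(1)$. The scalar products $\langle\Lambda^sv_i,\Lambda^sv_j\rangle$, $i<j$, are centered and uncorrelated by symmetry. They are $O(h^d)$. They are uniformly $o(h^d)$ when $\|x_i-x_j\|\geq\sqrt h$, since $\Lambda^sv_j$ is concentrated in $L^2$ at scale $h$ around $x_j$, and only $o(h^{-2d})$ pairs are closer than that. Their sum therefore tends to $0$ in quadratic mean. Finally $\langle\Lambda^sf_0,\Lambda^sv\rangle\to0$ in probability, as one sees by approximating $f_0$ in $H^s$ by a Schwartz function and using $\|v\|_2\to0$, $|v|_s=O_P(1)$. Hence $|f|_s\leq Q$ with probability tending to $1$.

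\medskip
\noindent{\it Step 3: from sets to functions.} Fix a constant $a>\max\|U\|_\infty$. For $y\in I$, the line $z\mapsto x_j+h_jO_j(y,z)$ meets $S_0$ at a point $x_j(y)$ with $z=o(1)$. For $|w|\leq a$, put
$$x_j(y,w)=x_j(y)-\frac{w\,\eta_j}{\|\nabla f_0(x_j)\|}\,O_j(0,1).$$
Since $\eta_j=o(h_j)$, we have uniformly in $j,y,w$, for any $t_n=t+o(\psi_n)$,
$$f(x_j(y,w))-t_n=\eta_j\big(U_j(y,0)-w+o(1)\big).\eqno(3.7)$$
Given an estimator $A_n$, let $A'$ be the set of $w\in[-a,a]$ with $x_j(y,w)\in A_n$, and let $T_j(y)+a$ be its length. For $|w_0|\leq a$, the set $A'\Delta[-a,w_0]$ contains a subset of length $|T_j(y)-w_0|$ lying on one side of $w_0$. Thus
$$\int_{A'\Delta[-a,w_0]}|w_0-w|^{r-1}dw\geq\frac1r|T_j(y)-w_0|^r.$$
Take $w_0=U_j(y,0)$, use (3.7) and integrate over the boxes. This gives
$$D_r(A_n,t_n)\geq\frac1r\sum_j\frac{h_j^d\eta_j^r}{\|\nabla f_0(x_j)\|}\int_I|T_j(y)-U_j(y,0)|^rdy-o(\psi_n^r),\eqno(3.8)$$
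with a nonrandom remainder. The sum is always $O(\psi_n^r)$, so events of vanishing prior probability may be ignored when taking its expectation. By Step 2, the maximal risk over $\Sigma_\delta$ is at least the expectation of the right side of (3.8), minus $o(\psi_n^r)$.

\medskip
\noindent{\it Step 4: the Gaussian limit.} Fix $j$ and condition on all $U_i$, $i\neq j$. Let $E_0$ refer to the density $f-v_j$. The likelihood ratio of a value $u$ of $U_j$ is $L_u=\prod_i(1+v_j(X_i)/f_0(X_i))$. The terms $v_j/f_0$ are centered and uniformly small. For two values $u,u'$, $n$ times their covariance tends to $\int uu'$. By the Lindeberg theorem, the finite vector $(L_u)$ converges in law to $(\exp(\int u\,dW-\|u\|_2^2/2))$, uniformly in $j$ and in the conditioning. Now
$$E|T_j(y)-U_j(y,0)|^r\geq E_0\min_{|w|\leq a}\sum_uP(U=u)\,L_u\,|w-u(y,0)|^r,$$
and the minimum is a nonnegative continuous function of $(L_u)$. The lower limit of the right side is therefore at least $\rho_r(U,(y,0))^r$. By Fatou's lemma, (3.5), (3.6) and (3.8), the left side of (2.2) is at least
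$$r^{-1}(\kappa_r^r-\eps)\,t^{r(1-\theta)/2}(1-\eps)^{r\theta/2}\Upsilon_r.$$
It remains to let $\eps\to0$ $\bullet$

\head{3.3. Proof of Proposition 3.2.} Let $h$ be the largest power of $2$ not exceeding $n^{-1/(2\beta+k)}$. Along a subsequence, $h^\beta/\eta\to a_0>0$, and then $\eta\,a_0^\theta\sim\psi_n$. Any fixed $M$ and $\Psi$ give a candidate for large $n$, because $\beta>1$. Fix $M$ and put
$$K^\pm=\frac1M\sum_{i=M+1}^{2M}K_{2^{\mp i}},\qquad H=K^+-K^-,\qquad g_{n,x}(y)=\eta^{-1}(H_h*f)(x+hy).$$
Then $H\in{\cal S}_0$ and $|\widehat H|\leq1$. Let $Z_n$ be uniformly distributed on $S_n=\{f=t_n\}$ and independent of the sample, and let $g_n=g_{n,Z_n}$. Let $\B$ be the separable Banach space of continuous functions which are $o(\|y\|^k)$ at infinity, with norm $\sup|g(y)|/(1+\|y\|)^k$. The map $(y,g)\mapsto\tau_yg$ and the convolutions with Schwartz functions are continuous for this norm.

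\head{Lemma 3.4.} {\it Along a subsequence, $(Z_n,g_n)$ converges in law in $\R^k\times\B$ to a pair $(Z,g)$. The point $Z$ is uniform on $S_0$ and $Eg(0)^2<\infty$. For a.e.\ $x\in S_0$, the law of $g$ given $Z=x$ is invariant under the translations tangent to $S_0$ at $x$.}

\head{Proof.} Apply Lemma 3.1 to the derivatives of $H$ and to the translates of the surface measure of $S_n$, which are surface-like by Proposition A. It shows that each derivative of $g_n$ at $y$ has a second moment bounded in $n$ and $y$. By Sobolev's embedding on unit cubes,
$$E\sup_y\frac{|g_n(y)|^2+\|\nabla g_n(y)\|^2}{(1+\|y\|)^{k+1}}\leq C.$$
Since $(k+1)/2<k$, Ascoli's theorem gives tightness. The law of $Z$ is given by Proposition A, and $Eg(0)^2<\infty$ by Fatou's lemma.

Near a point of $S_0$, the surfaces $S_n$ have graph parametrizations $x_n(a)$, $a\in\R^d$, which converge in $C^1$ to a parametrization $x_0$ of $S_0$. Let $j_n$ be their area elements. Let $\chi$ be continuous with compact support in the chart, let $\Phi$ be bounded and continuous on $\B$, and let $y\in\R^d$. The functions $\chi(x_n)j_n$ are equicontinuous, so the substitution $a\mapsto a+hy$ gives
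$$\int\chi(x_n(a))\big[\Phi(g_{n,x_n(a+hy)})-\Phi(g_{n,x_n(a)})\big]j_n(a)\,da\to0.$$
But $g_{n,x_n(a+hy)}$ is the translate of $g_{n,x_n(a)}$ by $x_0'(a)y+o(1)$, uniformly in $a$. In the limit,
$$E\,\chi(Z)\,\Phi\big(\tau_{x_0'(x_0^{-1}(Z))y}\,g\big)=E\,\chi(Z)\,\Phi(g).$$
Using countably many charts, $\Phi$ and $y$, and then continuity in $y$, we obtain the invariance $\bullet$

\head{Lemma 3.5.} {\it For a.e.\ $x\in S_0$, the field $g$ given $Z=x$ belongs to $\cu$, after a rotation which sends the tangent space to $\R^d\times\{0\}$. Its energy $\ce_x$ satisfies
$$\int_{S_0}\ce_x^{r\theta/2}\|\nabla f_0(x)\|^{-1}d\h(x)\leq\big(a_0(1+C/M)\big)^{r\theta}\,\Upsilon_r,$$
where $C$ does not depend on $M$.}

\head{Proof.} Consider first the H\"older case. By (3.3), $g_n$ and each of its derivatives are bounded by constants. Again by (3.3),
$$(\tau_y-1)^NK_b*f={\bf 1}_{\{b\leq\|y\|\}}(\tau_y-1)^Nf+O\big(\min(b^\beta,\|y\|^Nb^{\beta-N})\big).$$
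The remainders add up to $O(\|y\|^\beta)$ when $b$ runs through all powers of $2$. Hence $(\tau_y-1)^NH_h*f$ equals $(\tau_y-1)^Nf$ times a number in $[-1,1]$, up to $C\|y\|^\beta/M$. So $[g_n]_\beta\leq(Q+C/M)h^\beta/\eta$. All these bounds define closed subsets of $\B$ and pass to $g$, which proves the claim.

In the Sobolev case, take a radial $\chi\in C_c^\infty(\R^k\setminus\{0\})$ with $0\leq\chi\leq1$ and $\chi=1$ on the support of $\widehat H$. Let $\Gamma^\pm$ have Fourier transforms $\|\omega\|^{\pm s}\chi$, and put $w=\Gamma^+*g$. Then $g=\Gamma^-*w$, because the same identity holds for $g_n$. Moreover
$$\Gamma^+*g_{n,x}(y)=\eta^{-1}h^s(H_h*\Lambda^sf)(x+hy).$$
Let $V_A$ be the volume of the ball of radius $A$ in $\R^d$. Inside any ball of radius $Ah$, the surface $S_n$ is contained in a graph with slope $o(1)$, so its area there is at most $(1+o(1))V_Ah^d$. By Fubini's theorem,
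$$\int_{S_n}\int_{\|y\|\leq A}(\Gamma^+*g_{n,x})^2dy\,d\h(x)\leq(1+o(1))\,V_A\,a_0^2\,\|H_h*\Lambda^sf\|_2^2.$$
The multiplier $\widehat H(h\,\cdot)$ is bounded by $1$ and vanishes on any fixed ball for large $n$. Also $\|f-f_0\|_2^2\leq2\|f-f_0\|_\infty\to0$. Thus $\limsup\|H_h*\Lambda^sf\|_2^2\leq Q^2-|f_0|_s^2$, and Fatou's lemma gives
$$\h(S_0)\,V_A^{-1}\,E\int_{\|y\|\leq A}w^2dy\leq a_0^2(Q^2-|f_0|_s^2).$$
Let ${\bf n}(x)$ be the unit normal of $S_0$. By Lemma 3.4, the left side equals
$$\int_{S_0}\int_\R(1-z^2/A^2)_+^{d/2}\,E\big[w(z{\bf n}(x))^2\,\big|\,Z=x\big]dz\,d\h(x).$$
Let $A\to\infty$. It follows that, given $Z=x$, the rotated field $w$ is in $\cu$, and that the total mass of $\nu_w$ has integral at most $a_0^2(Q^2-|f_0|_s^2)$ over $S_0$. Then $g=\Gamma^-*w$ is also in $\cu$, with $d\nu_g=\|\omega\|^{-2s}\chi^2d\nu_w$. Hence $\int_{S_0}\ce_x\,d\h\leq a_0^2(Q^2-|f_0|_s^2)$. H\"older's inequality with exponents $2/(r\theta)$ and $q$ concludes $\bullet$

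\head{Proof of Proposition 3.2.} Put $W_n^\pm(y)=\eta^{-1}(f^\pm-K_h^\pm*f)(Z_n+hy)$ and $W_n=W_n^+-W_n^-$. Then
$$(\varphi-f)(Z_n)=(K_h^+*f-f)(Z_n)+\eta W_n^-(0)+\eta\Xi_n,\eqno(3.9)$$
where
$$\Xi_n=W_n(0)+\Psi\big(Z_n,((g_n+W_n)(y_j))_{j\leq J}\big).$$
By Lemma 3.1 and the usual variance bound, the first two terms in (3.9) have $L^2(P)$ norms at most $C2^{-M\beta}\psi_n$ and $C2^{-Mk/2}\psi_n$, with $C$ independent of $M$.

Since $f=t_n$ on $S_n$ and $f$ is uniformly Lipschitz, the Lindeberg theorem shows that the finite-dimensional laws of $W_n$ given $Z_n=x$ converge, uniformly in $x$, to those of $\overline W=\sqrt t\,H*\dot W$. The fourth moments of $W_n(0)$ are bounded, and so is $\Psi$. Take $\overline W$ independent of $(Z,g)$, and let $\overline Y=g+\overline W$. Since $\overline W(0)=\overline Y(0)-g(0)$,
$$\h(S_n)\,E\frac{|\Xi_n|^r}{\|\nabla f(Z_n)\|}\to\h(S_0)\,E\frac{\big|\overline Y(0)+\Psi(Z,(\overline Y(y_j))_{j\leq J})-g(0)\big|^r}{\|\nabla f_0(Z)\|}.$$
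The field $\overline Y$ is continuous and $(y_j)$ is dense. By martingale convergence and the choice of the list, the variables $\Psi(Z,(\overline Y(y_j))_{j\leq J})$ are dense in the space of $(Z,\overline Y)$-measurable elements of $L^r(P)$. The infimum of the above limit over $\Psi$ is therefore
$$\int_{S_0}\inf_TE\big[|T(\overline Y)-g(0)|^r\,\big|\,Z=x\big]\,\|\nabla f_0(x)\|^{-1}d\h(x),\eqno(3.10)$$
the inner infimum being attained, for a.e.\ $x$ at once, by the conditional median or mean of $g(0)$ given $(Z,\overline Y)$.

Adding to $\overline Y$ an independent stationary Gaussian noise with spectrum $t(1-|\widehat H|^2)$ produces $g$ plus a white noise of variance $t$. By (2.1) applied to $g/\sqrt t$, the inner infimum is at most $\kappa_r^rt^{r(1-\theta)/2}\ce_x^{r\theta/2}$. By Lemma 3.5, (3.10) is at most $(a_0(1+C/M))^{r\theta}\,rC_r$. Recall that $\eta a_0^\theta\sim\psi_n$. We conclude from (3.9) and Minkowski's inequality, choosing first $M$ large and then $\Psi$ nearly optimal $\bullet$

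\head{3.4. Proof of Proposition 3.3.} Let $b_*$ be the largest $b\in\cb$ with $b^\beta\Omega_b\leq1$. Since $\beta>1$, it exists for large $n$ and is of order $(m(\log n)^{2/3})^{-1/(2\beta+k)}$. In particular $b_*\leq n^{-c}$ and
$$\ell/\Omega_{b_*}=o(\psi_n).\eqno(3.11)$$
Suppose that $|T_b-\vartheta|\leq\ell/\Omega_b$ for all $b\leq b_*$. Then the intervals with index $b\leq b_*$ all contain $\vartheta$, so the combination of the $T_b$ lies in the interval with index $b_*$. It is therefore within $2\ell/\Omega_{b_*}$ of $\vartheta$.

The Poisson sizes add up to at most $2\ell m$ w.o.p. We may thus treat the blocks as independent Poisson processes with intensity $mf$.

\head{Lemma 3.6.} {\it Let $\mu$ be surface-like, $t'$ bounded, $f\in\Sigma$ and $b\in\cb$ with $b\leq b_*$. Compute (2.5) with $\mu$ and $t'$ in place of $\mu_{\varphi-t}$ and $t$. For large $n$, with probability at least $1-n^{-c}$, the result is within $\ell/\Omega_b$ of $\|f-t'\|_{L^r(\mu)}$.}

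\head{Proof.} Let $F=K_b*f-t'$. By Lemma 3.1, the norms of $F$ and $f-t'$ in $L^r(\mu)$ differ by at most $Cb^\beta\leq C/\Omega_b$. Let $\Pi_x(z)$ be the integrand in $\Pi(z)$. The identity $E\prod(1+a(X_i))=\exp(m\int af)$ for Poisson processes gives
$$E\,\Pi_x(z)=e^{zF(x)},\qquad E\,\Pi_x(z)\Pi_{x'}(z')=e^{zF(x)+z'F(x')+zz'V(x,x')},\eqno(3.12)$$
where $V(x,x')=m^{-1}\int K_b(x-y)K_b(x'-y)f(y)dy$. We have $|V|\leq C\sigma_b^2$. By (3.2) applied to $|K|*|K|$, we also have $\int|V(x,x')|d\mu(x')\leq C\sigma_b^2b^d$.

Let $r=1$. For $0<w\leq\Omega_b$, (3.12) gives
$$E|\Pi(iw)-E\Pi(iw)|^2\leq\iint|e^{w^2V}-1|\,d\mu\,d\mu\leq Cw^2\sigma_b^2\,b^d\,e^{C(\log n)^{2/3}}.$$
The standard deviation of (2.5) is thus at most $C\sigma_bb^{d/2}e^{C(\log n)^{2/3}}\log n$. This is at most $n^{-c}\sigma_b$, because $d\geq1$. From $|a|=\frac2\pi\int_0^\infty(1-\cos wa)w^{-2}dw$, the mean of (2.5) is within $C/n+C/\Omega_b\leq C/\Omega_b$ of $\int|F|d\mu$. Chebyshev's inequality concludes.

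Let $r=2$ and $a=\|F\|_{L^2(\mu)}$. Differentiating (3.12), we get $E\Pi''(0)=a^2$ and
$${\rm var}\,\Pi''(0)=\iint\big(4F(x)F(x')V+2V^2\big)d\mu\,d\mu\leq Cb^d\sigma_b^2(a^2+\sigma_b^2).$$
So $|\Pi''(0)-a^2|\leq b^{d/4}\sigma_b(a+\sigma_b)$ with probability at least $1-Cb^{d/2}$. Treating separately $a\geq\sigma_b$ and $a<\sigma_b$, we see that (2.5) is then within $2b^{d/8}\sigma_b$ of $a$ $\bullet$

\head{Proof of Proposition 3.3.} By the chain rule and Lemmas 3.1 and 3.2, w.o.p.\ all candidates satisfy
$$\|\varphi-f\|_{C^1}\leq C\ell\Big(\eta+\max_{b\in\cb}\|f_b-f\|_{C^1}\Big)\leq C\ell(\log n)^{-\gamma}\to0.$$
Condition on the first part of the sample, in this event. By Proposition A, the measures $\mu_{\varphi-t_n'}$ are surface-like. By Lemma 3.6, for $b\leq b_*$ the median $T_b(\varphi)$ has an error larger than $\ell/\Omega_b$ with probability at most $2^\ell n^{-c\ell/2}$. There are $O(\ell^2(\log n)^2)$ pairs $(\varphi,b)$. In view of (3.11) and $t_n'-t_n=o(\psi_n)$, we get w.o.p., for all candidates,
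$$T(\varphi)=\|f-t_n\|_{L^r(\mu_{\varphi-t_n'})}+o(\psi_n).$$
Now apply Proposition A with $F=f-t_n$ and $G=\varphi-t_n'$. Up to factors $1+o(1)$, the norm on the right equals both $(rD_r(\{\varphi\geq t_n'\},t_n))^{1/r}$ and
$$\|\varphi-t_n'\|_{L^r(\mu_{f-t_n})}=\|\varphi-f\|_{L^r(\mu_{f-t_n})}+o(\psi_n).$$
Since $\varphi^*$ minimizes $T(\varphi)$, the proposition follows $\bullet$

\head{4. Proof of Theorem 2.2.} In the Sobolev case, let $K_*\in L^2(\R^k)$ and $V_*$ be defined by
$$\widehat K_*(\omega)=\frac{\alpha(\xi)}{\alpha(\xi)+\|\omega\|^{2s}},\qquad V_*=\|K_*\|_2^2.$$

\head{Lemma 4.1.} {\it In the Sobolev case, for every $e>0$,}
$$\kappa_r^r\,e^{r\theta/2}\leq E\big|\sqrt{B_se}+\sqrt{V_*}\,{\cal N}\big|^r.$$

\head{Proof.} Let $\ce(u)<e$ and let $U$ be given by Lemma 3.3. Estimate $U(y,0)$ by $K_**(U+\dot W)(y,0)$. Given $U$, the error is normal with variance $V_*$ and mean $b(y)=(K_**U-U)(y,0)$. We have $\widehat b(\xi)=(2\pi)^{-1}\int(\widehat K_*-1)\widehat U\,d\zeta$, so that
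$$|\widehat b(\xi)|^2\leq\frac1{2\pi}\int\frac{(1-\widehat K_*)^2}{\|\omega\|^{2s}}d\zeta\cdot\frac1{2\pi}\int\|\omega\|^{2s}|\widehat U|^2d\zeta.$$
The first factor is $B_s$ for $\|\xi\|<1$, by (2.4), and $B_s\|\xi\|^{1-2s}\leq B_s$ otherwise. Hence $E\int b^2dy\leq B_seR^d$.

The function $a\mapsto E|\sqrt a+\sqrt{V_*}{\cal N}|^r$ is increasing and concave. Indeed, it is affine for $r=2$, and for $r=1$ its derivative $P(\sqrt{V_*}|{\cal N}|\leq\sqrt a)/(2\sqrt a)$ decreases. Jensen's inequality gives $\rho_r(u)^r-\eps\leq E|\sqrt{B_se}+\sqrt{V_*}{\cal N}|^r$, and we conclude by (2.1) $\bullet$

\head{Lemma 4.2.} {\it In the Sobolev case, there is $u_*\in\cu$ such that $\ce(u_*)=e_*$, $\rho_2(u_*)^2=V_*+B_se_*$ and $\rho_1(u_*)=\sqrt{2/\pi}\,\rho_2(u_*)$.}

\head{Proof.} Let $W_0$ be a white noise on $\R^d$ and
$$u_*(y,z)=\int G(y-y',z)\,dW_0(y'),\qquad\widehat G(\omega)=\frac{\sqrt{\alpha(\xi)/B_s}}{\alpha(\xi)+\|\omega\|^{2s}}.$$
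The function $\widehat G$ vanishes for $\|\xi\|\geq1$ and is $O((1+|\zeta|)^{-2s})$. So the Gaussian field $u_*$ is Lipschitz in quadratic mean and has a continuous version. It belongs to $\cu$, with $d\nu_{u_*}=(2\pi)^{-k}\widehat G^2d\omega$, and (2.4) gives $\ce(u_*)=e_*$.

Let $Y=u_*+\dot W$. By the Cauchy--Schwarz inequality in $\zeta$, the map $\phi\mapsto\langle\phi,Y\rangle$ extends continuously from test functions to $L^2(\R^k)$. Consider the error $\Xi=u_*(0)-\langle K_*,Y\rangle$. It equals $\int b\,dW_0-\langle K_*,\dot W\rangle$, where, by (2.4),
$$\widehat b(\xi)=\frac1{2\pi}\int\widehat G\,(1-\widehat K_*)\,d\zeta=\sqrt{B_s\alpha(\xi)}.$$
Thus $\Xi$ has variance $B_se_*+V_*$. Its covariance with $\langle\phi,Y\rangle$ is
$$(2\pi)^{-k}\int\big(\widehat b\,\widehat G-\widehat K_*\big)\,\overline{\widehat\phi}\,d\omega=0.$$
Everything being jointly Gaussian, $\Xi$ is independent of $Y$. So $\langle K_*,Y\rangle$ is both the conditional mean and the conditional median of $u_*(0)$ $\bullet$

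\head{Proof of Theorem 2.2.} In the Sobolev case, Lemma 4.1 gives $\kappa_2^2e^\theta\leq V_*+B_se$ for all $e>0$. By Lemma 4.2 and (2.1), equality holds at $e=e_*$. The derivatives in $e$ then agree at $e_*$, which means $\theta\kappa_2^2e_*^{\theta-1}=B_s$. This is the formula for $\kappa_2$. It also shows that $B_se_*=\theta\kappa_2^2e_*^\theta$ and $V_*=(1-\theta)\kappa_2^2e_*^\theta$. The upper bound on $\kappa_1$ is now Lemma 4.1 with $e=e_*$, and the lower bound follows from Lemma 4.2 and (2.1).

In the H\"older case, the estimate $\langle K,Y\rangle$ and (3.3) give $\kappa_r\leq\|K\|_2+C$. For positivity, take $u(y,z)=\sum_{j\in\mathbb Z^d}\eps_j\chi(y-j-y',z)$. Here the $\eps_j$ are independent signs, $y'$ is uniform on the unit cube, and $\chi$ is smooth, supported in $(-1/2,1/2)^k$, with $\chi(0)\neq0$. Even when $y'$ and the other signs are known, the two values of a sign give equivalent laws for $Y$. Hence $\rho_r(u)>0$, and $\kappa_r>0$ by (2.1) $\bullet$

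\head{5. Proof of Corollary 2.1.} Apply (A.1) with $G-F$ constant. It shows that, for small $\delta$ and $f\in\Sigma_\delta$, the nonincreasing function ${\cal P}_f$ satisfies
$$c(t''-t')\leq{\cal P}_f(t')-{\cal P}_f(t'')\leq C(t''-t')\eqno(5.1)$$
for all $t'<t''$ in a fixed neighborhood of $t$. Moreover ${\cal P}_f(t)\to p$ as $f\to f_0$, by dominated convergence. Hence $t_f$ is well defined and $t_f\to t$.

\head{Lemma 5.1.} {\it Along any admissible sequence, $|t_n^{(p)}-t_f|\leq2\ell/\Omega_{b_*}$ w.o.p.}

\head{Proof.} It is enough to show that w.o.p.\ $|\int\check f_b\,d\bar\mu_b-t_f|\leq\ell/\Omega_b$ for all $b\leq b_*$. All the bounds below hold w.o.p., uniformly in such $b$.

By Lemmas 3.1 and 3.2, $\|\tilde f_b-f\|_\infty\leq n^{-c}$ and $\|\nabla\tilde f_b-\nabla f\|_\infty\leq2(\log n)^{-3}$. Put $a_n=\log n/\sqrt m$. The Dvoretzky--Kiefer--Wolfowitz inequality, applied to the values of $\tilde f_b$ on the middle sample, gives
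$$\lambda_f(\{\tilde f_b>\tilde t_b\})\leq p+a_n,\qquad\lambda_f(\{\tilde f_b\geq\tilde t_b\})\geq p-a_n.$$
With (5.1), this implies $|\tilde t_b-t_f|\leq n^{-c}$. Proposition A therefore applies to $F=f-t_f$ and $G=\tilde f_b-\tilde t_b$. The set $\{G=0\}$ is Lebesgue null, so $|\lambda_f(\{G\geq0\})-p|\leq a_n$, and (A.1) gives
$$\Big|\int F\,d\bar\mu_b\Big|\leq Ca_n+\frac{C}{(\log n)^3}\int|F|\,d\bar\mu_b.$$
On $\{G=0\}$, the function $F$ differs from $f-\tilde f_b$ by a constant. By Lemmas 3.1 and 3.2,
$$\int|F|\,d\bar\mu_b\leq\Big|\int F\,d\bar\mu_b\Big|+2\int|f-\tilde f_b|\,d\bar\mu_b\leq\Big|\int F\,d\bar\mu_b\Big|+C(\log n)^2\sigma_b.$$
The last two displays yield $|\int f\,d\bar\mu_b-t_f|\leq C\sigma_b/\log n\leq1/\Omega_b$.

Given $\bar\mu_b$, the number $\int\check f_b\,d\bar\mu_b$ is the average of $m$ independent variables $K_b*\bar\mu_b(X_i)$. Its mean is within $Cb^\beta\leq C/\Omega_b$ of $\int f\,d\bar\mu_b$. The variables are bounded by $C/b$, by (3.2), and have bounded first absolute moment, so their variance is at most $C/b$. By Bernstein's inequality, the average is within $\log n/\sqrt{mb}=\sigma_bb^{d/2}\log n\leq1/\Omega_b$ of its mean $\bullet$

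\head{Proof of Corollary 2.1.} Take an admissible sequence with $t_n=t_f$. Since (3.1) holds for every sequence $t_n'=t_f+o(\psi_n)$, it holds uniformly over $|t_n'-t_f|\leq2\ell/\Omega_{b_*}$, by (3.11). The level $t_n^{(p)}$ is independent of the data used by $\cl_n^*$. Conditioning on it and using Lemma 5.1, we obtain the upper bound.

For the lower bound, use the prior of Section 3.2. In the $j$-th box, $f$ and $f_0$ increase in the direction $O_j(0,1)$. By (3.7) and $\|v\|_1=O(h\psi_n)$,
$${\cal P}_f(t)-p=t\sum_j\frac{h_j^d\eta_j}{\|\nabla f_0(x_j)\|}\int_IU_j(y,0)\,dy+o(\psi_n).$$
The terms of the sum are independent and centered, and its variance is $O(h^d\psi_n^2)$. By (5.1), there is a nonrandom sequence $o(\psi_n)$ which bounds $|t_f-t|$ with prior probability tending to $1$. On this event (3.8) holds with $t_n=t_f$, and the rest of the proof of Proposition 3.1 is unchanged $\bullet$

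\head{Appendix: The loss as a surface integral.} Expansions of the following kind appear in Qiao ([11], Section 3) for kernel estimates. We need a deterministic and uniform version. The exponent $\gamma$ is that of Lemma 3.1.

\head{Proposition A.} {\it There is a neighborhood $\cv$ of $f_0-t$, for the $C^1(\R^k)$ norm, with the following properties.

(i) For $G\in\cv$, the set $\{G=0\}$ is a compact $C^1$ hypersurface. Its surface measure and $\mu_G$ are surface-like and have mass at least $c$, uniformly in $G$. As $G\to f_0-t$, it converges to $S_0$ in $C^1$, in local graph coordinates.

(ii) Let $f\in\Sigma$, $F=f-t'\in\cv$, $G\in\cv$ and $\epsilon=\|F-G\|_\infty^\gamma+\|\nabla F-\nabla G\|_\infty$. The three numbers
$$r\int_{\{F\geq0\}\Delta\{G\geq0\}}|F|^{r-1}d\lambda,\qquad\int|F|^rd\mu_G,\qquad\int|G|^rd\mu_F$$
are equal up to factors $1+O(\epsilon)$, and}
$$\lambda_f(\{F\geq0\})-\lambda_f(\{G\geq0\})=t'\int F\,d\mu_G+O(\epsilon)\int|F|\,d\mu_G.\eqno({\rm A}.1)$$

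\head{Proof.} Choose a smooth, compactly supported vector field whose scalar product with $\nabla f_0$ is positive on $S_0$, and let $\Phi_z$ be its flow. For small $z_0$, the map $(a,z)\mapsto\Phi_z(a)$ is a $C^1$ diffeomorphism from $S_0\times(-z_0,z_0)$ onto a neighborhood $\cal T$ of $S_0$. In these coordinates $d\lambda={\cal J}(a,z)\,d\h(a)\,dz$, where $c\leq{\cal J}\leq C$ and $\cal J$ is Lipschitz in $z$. Outside $\cal T$, we have $|f_0-t|\geq c$.

Take $\cv$ so small that each $G\in\cv$ has the sign of $f_0-t$ outside $\cal T$ and satisfies $c\leq\partial_zG\leq C$ in $\cal T$. Then $\{G=0\}$ is a graph $z=z_G(a)$. By the coarea formula [22], $\mu_G$ is the image on this graph of the measure $({\cal J}/\partial_zG)(a,z_G(a))\,d\h(a)$. Assertion (i) follows from the implicit function theorem in finitely many charts.

Let $w(a)=z_G(a)-z_F(a)$, so that $|w|\leq C\|F-G\|_\infty$. Let ${\cal J}_0(a)$ and $F_1(a)$ be the values of $\cal J$ and $\partial_zF$ at $(a,z_F(a))$. Since $\nabla F$ is $\gamma$-H\"older, on the segment between $z_F(a)$ and $z_G(a)$ we have, up to factors $1+O(\epsilon)$,
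$${\cal J}={\cal J}_0,\qquad\partial_zF=\partial_zG=F_1,\qquad f=t'.$$
Up to the same factors, $F(a,z)=F_1\,(z-z_F)$ on this segment and $G(a,z_F)=-F_1w$. Each of the three numbers in (ii) is therefore $(1+O(\epsilon))\int_{S_0}{\cal J}_0F_1^{r-1}|w|^rd\h$. In the same way, the left side of (A.1) and $t'\int F\,d\mu_G$ are both equal to
$$t'\int_{S_0}{\cal J}_0\,w\,d\h+O(\epsilon)\int_{S_0}{\cal J}_0\,|w|\,d\h,$$
which proves (A.1) $\bullet$

\bigskip
\bigskip
\centerline{\bf REFERENCES}

\bigskip
\noindent[1] J.A. Hartigan, Clustering Algorithms, Wiley, New York, 1975.

\smallskip
\noindent[2] W. Polonik, Measuring mass concentrations and estimating density contour clusters -- an excess mass approach, Ann. Statist. 23 (1995) 855-881.

\smallskip
\noindent[3] A.B. Tsybakov, On nonparametric estimation of density level sets, Ann. Statist. 25 (1997) 948-969.

\smallskip
\noindent[4] P. Rigollet and R. Vert, Optimal rates for plug-in estimators of density level sets, Bernoulli 15 (2009) 1154-1178.

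\smallskip
\noindent[5] A. Singh, C. Scott and R. Nowak, Adaptive Hausdorff estimation of density level sets, Ann. Statist. 37 (2009) 2760-2782.

\smallskip
\noindent[6] I. Ohn, Coverage and shape of conformal highest-density sets: a minimax theory, arXiv:2611.11909 (2026).

\smallskip
\noindent[7] B. Cadre, Kernel estimation of density level sets, J. Multivariate Anal. 97 (2006) 999-1023.

\smallskip
\noindent[8] D.M. Mason and W. Polonik, Asymptotic normality of plug-in level set estimates, Ann. Appl. Probab. 19 (2009) 1108-1142.

\smallskip
\noindent[9] R.J. Samworth and M.P. Wand, Asymptotics and optimal bandwidth selection for highest density region estimation, Ann. Statist. 38 (2010) 1767-1792.

\smallskip
\noindent[10] C.R. Doss and G. Weng, Bandwidth selection for kernel density estimators of multivariate level sets and highest density regions, Electron. J. Stat. 12 (2018) 4313-4376.

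\smallskip
\noindent[11] W. Qiao, Asymptotics and optimal bandwidth for nonparametric estimation of density level sets, Electron. J. Stat. 14 (2020) 302-344.

\smallskip
\noindent[12] M.S. Pinsker, Optimal filtering of square integrable signals in Gaussian white noise, Problems Inform. Transmission 16 (1980) 120-133.

\smallskip
\noindent[13] S.Yu. Efromovich and M.S. Pinsker, Learning algorithm for nonparametric filtering, Autom. Remote Control 45 (1984) 1434-1440.

\smallskip
\noindent[14] A. Korostelev and M. Nussbaum, The asymptotic minimax constant for sup-norm loss in nonparametric density estimation, Bernoulli 5 (1999) 1099-1118.

\smallskip
\noindent[15] D.L. Donoho and I.M. Johnstone, Minimax risk over $\ell_p$-balls for $\ell_q$-error, Probab. Theory Related Fields 99 (1994) 277-303.

\smallskip
\noindent[16] C.-H. Zhang, General empirical Bayes wavelet methods and exactly adaptive minimax estimation, Ann. Statist. 33 (2005) 54-100.

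\smallskip
\noindent[17] G. Alberti and S. M\"uller, A new approach to variational problems with multiple scales, Comm. Pure Appl. Math. 54 (2001) 761-825.

\smallskip
\noindent[18] O. Lepski, A. Nemirovski and V. Spokoiny, On estimation of the $L_r$ norm of a regression function, Probab. Theory Related Fields 113 (1999) 221-253.

\smallskip
\noindent[19] Y. Han, J. Jiao and R. Mukherjee, On estimation of $L_r$-norms in Gaussian white noise models, Probab. Theory Related Fields 177 (2020) 1243-1294.

\smallskip
\noindent[20] A. Goldenshluger and A. Nemirovski, On spatially adaptive estimation of nonparametric regression, Math. Methods Statist. 6 (1997) 135-170.

\smallskip
\noindent[21] W.B. Johnson, G. Schechtman and J. Zinn, Best constants in moment inequalities for linear combinations of independent and exchangeable random variables, Ann. Probab. 13 (1985) 234-253.

\smallskip
\noindent[22] L.C. Evans and R.F. Gariepy, Measure Theory and Fine Properties of Functions, CRC Press, Boca Raton, 1992.

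\end{document}
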